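# PROLONGATION STRUCTURES OF A FAMILY OF 1 + 1 DIMENSIONAL SPIN FIELD MODELS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nondegenerate spin field models $\vec S_t=(f(\vec S,\vec S_x)\,\vec S\times\vec S_x)_x$, compact and noncompact, that have an irreducible Lax pair are classified. No bound is placed on the size of the matrices or on the order of the derivatives in them. There are exactly two series, governed by loop algebras of $sl(2)$ and $sl(3)$, and all their irreducible Lax pairs are determined. The first series contains the Heisenberg model, and the second contains the rotation invariant model $f=|\vec S_x|^{-4/3}$.

---

**1.** The method of Wahlquist and Estabrook [1] turns the search for a linear problem of a nonlinear field equation into the study of a Lie algebra given by generators and relations. Alfinito, Leo, Leo, Palese and Soliani [2] applied it to the Heisenberg model [3]. Running it backwards from a Kac–Moody realization, they were led to the family

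$$\vec S_t=\big(f\,\vec S\times\vec S_x\big)_x,\qquad \vec S^{\,2}=1,\tag{1.1}$$

where $f$ is an arbitrary function of $\vec S$ and $\vec S_x$. Their linear problem, however, covers only constant $f$. In their notation $f=-\vec A\cdot\vec B$, and their Eqs. (4.5) and (4.7) give $\vec\chi_x=i\vec A\times\vec\Phi$ with $\vec\chi=if\vec A$. The scalar product with $\vec A$ yields $f_x=0$. Thus [2] leaves open which members of (1.1) have a prolongation structure.

Other work does not settle this question. The prolongation algebra of the Landau–Lifshitz equation is known [4]. Igonin and Manno [5] described Lax pairs of arbitrary order, up to nilpotent ideals, for that equation, a multicomponent version of it, and the nonlinear Schrödinger equation. These results concern fixed equations. The symmetry classification of second order systems [6] takes the leading matrix independent of the derivatives, so it reaches (1.1) only for $f=f(\vec S)$. The recent classification [7] concerns systems of odd order with constant leading matrix.

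In this Letter we treat every *nondegenerate* member of (1.1), that is, every member that can be solved for the second derivatives. This excludes only functions $f$ homogeneous of degree $-1$ in $\vec S_x$. Lax pairs may have any size and may depend on any finite number of derivatives. As in [2], they do not depend explicitly on $x$ or $t$. Let $L=l_0+\vec l\cdot\vec S$ denote a nonzero affine function, and put $\Delta=l_0^2-\vec l^{\;2}$. We prove two statements.

(A) *A nondegenerate equation (1.1) has an irreducible Lax pair if and only if*

$$f=\big(L^4+\epsilon\,\vec S_x^{\,2}\big)^{-1/2},\qquad \epsilon\ \text{constant},\quad(\epsilon,\Delta)\neq(0,0),\tag{1.2}$$

*or*

$$f=\big(L/\vec S_x^{\,2}\big)^{2/3}.\tag{1.3}$$

*For every other nondegenerate equation, all Lax pairs are locally gauge equivalent to triangular ones.*

(B) *The equations (1.2) have an $sl(2)$ pair, and the equations (1.3) an $sl(3)$ pair, with a nonremovable spectral parameter. Every irreducible traceless Lax pair is locally gauge equivalent to a tensor product of irreducible representations of this pair, taken at distinct values of the parameter.*

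**2.** We work with complex analytic functions and shrink their domains when necessary, so that all ranks are constant. The substitution $(S_1,S_2,S_3)\to(iS_1,iS_2,S_3)$ then identifies the compact and noncompact models.

Let us put

$$\rho=\frac{1+S_3}{2},\qquad u=\frac{S_1+iS_2}{1+S_3},\qquad v=\frac{S_1-iS_2}{1+S_3}.$$

The functions $\rho,\rho u,\rho v,\rho uv$ form a basis of the affine functions of $\vec S$. The operation $\vec S\times$ multiplies $du$ by $i$ and $dv$ by $-i$. Hence, with $j=\frac12f(\vec S\times\vec S_x)_3$,

$$\rho_t=j_x,\qquad(\rho u)_t=(ju+i\rho fu_x)_x,\qquad(\rho v)_t=(jv-i\rho fv_x)_x.$$

We make the reciprocal transformation $dx'=\rho\,dx+j\,dt$, $t'=it$, $f'=\rho^2f$ and drop the primes. Eq. (1.1) becomes

$$u_t=(fp)_x,\qquad v_t=-(fq)_x,\qquad p=u_x,\quad q=v_x.\tag{2.1}$$

The change of jet variables is invertible and replaces the total derivatives by linear combinations of them. It therefore puts the Lax pairs of (1.1) and (2.1) in bijection.

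Set $w=pq$. The original $\vec S_x^{\,2}$ equals $4\rho^4w$. Also $L=\rho\ell$, where

$$\ell_{uu}=\ell_{vv}=0,\qquad \Delta=\ell\ell_{uv}-\ell_u\ell_v.\tag{2.2}$$

After the constants are rescaled, (1.2) and (1.3) read

$$f=(\ell^4+2\epsilon w)^{-1/2},\qquad\qquad f=(\ell/w)^{2/3}.\tag{2.3a,b}$$

The flux of (2.1) is $\Phi=(fp,-fq)$. Its Jacobian $\mu=\partial\Phi/\partial(p,q)$ satisfies

$$\operatorname{tr}\mu=pf_p-qf_q,\qquad\det\mu=-f\,(f+pf_p+qf_q),$$

and nondegeneracy means $\det\mu\ne0$.

Let $D,D_t$ be the total derivatives. A Lax pair consists of commuting operators $\mathcal D=D+U$ and $\mathcal T=D_t+V$, where the $N\times N$ matrices $U,V$ depend on finitely many jet variables. Gauge transformations and subbundles also depend on finitely many jet variables. The pair is *irreducible* if $N\ge2$ and on no open set do $\mathcal D$ and $\mathcal T$ preserve a proper nonzero subbundle. The last sentence of (A) then follows from the first by induction on $N$.

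From now on the pair is irreducible and, after removal of its scalar part, traceless. We write $\hat D=D+\operatorname{ad}U$ and $\hat D_t=D_t+\operatorname{ad}V$.

We first show that $\mathcal D$ alone is irreducible. A matrix commuting with both operators has constant eigenvalues and invariant eigenspaces, so it is scalar. The matrices commuting with $\mathcal D$ form a finite-dimensional complex algebra, on which $\hat D_t$ acts as a derivation. Its radical is stable under derivations. The images of the elements of the radical therefore span a proper invariant subbundle, so the radical is zero. The derivation is then inner. The element inducing it commutes with both operators and is scalar. Thus the derivation vanishes and the algebra is $\mathbb C$.

Now let $E_0\neq0$ be a $\mathcal D$-invariant subbundle of least rank, and put $E_{-1}=0$ and $E_{k+1}=E_k+\mathcal TE_k$. The operator $\mathcal T$ induces surjections $E_k/E_{k-1}\to E_{k+1}/E_k$ commuting with $\mathcal D$. Hence every nonzero quotient is isomorphic to $E_0$. The chain ends with the whole bundle, so its last quotient gives a matrix that commutes with $\mathcal D$ and has image $E_0$. This matrix is scalar, and $E_0$ is the whole bundle.

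It follows that

$$\operatorname{tr}K=0,\quad \hat DK=\phi K\ \text{ with scalar }\phi\quad\Longrightarrow\quad K=0.\tag{2.4}$$

Indeed, $\ker K$ is invariant, so a nonzero $K$ would be invertible, and $(\det K)^{-1/N}K$ would commute with $\mathcal D$.

**3.** We next reduce the order of $U$. The idea of a gauge normal form comes from [5], and the matrices $C_i$ below are the characteristic element of Marvan and Sakovich [8].

Let $(u^1,u^2)=(u,v)$, and let $\partial_{ik}$ be the derivative with respect to $D^ku^i$, with $\partial_{i,-1}=0$. For $k\ge-1$ define

$$\nabla_{ik}=\partial_{ik}+\sum_{m\ge0}(-\hat D)^m\,\partial_{i,k+m+1}U,\qquad C_i=\nabla_{i,-1},\qquad B_i=\hat DC_i .$$

Then $\nabla_{ik}=\partial_{ik}$ for large $k$, and

$$[\nabla_{ik},\mathcal D]=\nabla_{i,k-1}\qquad(k\ge0).\tag{3.1}$$

These two properties determine the $\nabla_{ik}$, which are therefore gauge covariant.

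Put $(A^{km})^j_i=\partial_{ik}D^{m+1}\Phi^j$. For $k\ge1$ we have $A^{k,k-2}=\mu$, and $A^{km}=0$ when $m<k-2$. With summation over $j$, the expression

$$\Xi_{ik}=[\nabla_{ik},\mathcal T]-\sum_{m\ge-1}(A^{km})^j_i\,\nabla_{jm}$$

is a matrix and vanishes for large $k$. Commuting it with $\mathcal D$ gives $\Xi_{i,k-1}=-\hat D\Xi_{ik}-(\partial_{ik}\Phi^j)B_j$. Thus $\Xi_{ik}=0$ for $k\ge1$ and $\Xi_{i0}=-\mu^j_iB_j$, and the last step yields

$$\hat D_tC_i=-\hat D(\mu^j_iB_j)+(\partial_{i0}\Phi^j)B_j.\tag{3.2}$$

Let $R^{k,l}$ be the $2\times2$ array with entries $[\nabla_{ik},\nabla_{jl}]$. The Jacobi identity gives

$$-\hat DR^{k,l}=R^{k-1,l}+R^{k,l-1}\qquad(k,l\ge0),\tag{3.3}$$

$$-\hat D_tR^{k,l}=\sum_m\big((A^{km})^TR^{m,l}+R^{k,m}A^{lm}\big)\qquad(k,l\ge1).\tag{3.4}$$

In (3.4) the derivatives of the coefficients have cancelled, by symmetry of second derivatives.

Suppose some $R^{k,l}$ with $k,l\ge0$ is nonzero, and let $n$ be the largest value of $k+l$ for which this happens. By (3.3), for all $k,l\ge-1$ we have $R^{k,l}=0$ if $k+l>n$, and $R^{k,l}=(-1)^l\sigma$ if $k+l=n$. Here $\sigma\ne0$ is symmetric or skew.

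Eq. (3.4) with $(k,l)=(n+1,1)$ gives $\mu^T\sigma+\sigma\mu=0$. Since $\det\mu\ne0$, this forces $\operatorname{tr}\mu=0$. Let $e_\pm$ be eigenvectors of $\mu$ with eigenvalues $\pm\nu\neq0$. Then $\sigma(e_\pm,e_\pm)=0$, so all entries of $\sigma$ are multiples of $K=\sigma(e_+,e_-)$.

If $n\ge1$, we may also take $(k,l)=(n,1)$ in (3.4). By (3.3),

$$R^{n-2,1}=-R^{n-1,0}+\hat D\sigma,\qquad R^{n,-1}=-R^{n-1,0}-\hat D\sigma .$$

Hence

$$\mu^T\hat D\sigma-(\hat D\sigma)\mu\equiv\mu^TR^{n-1,0}+R^{n-1,0}\mu\pmod K.$$

Evaluation on $(e_+,e_-)$ gives $2\nu\hat DK\equiv0\pmod K$, contrary to (2.4).

Thus the only curvature that can survive is $R=[\nabla_{10},\nabla_{20}]$, and *$R=0$ unless $\operatorname{tr}\mu=0$*. By the Frobenius theorem there is a gauge in which $\nabla_{ik}=\partial_{ik}$ for $k\ge1$ and $\nabla_{i0}=\partial_{i0}+\alpha_i(u,v)$. Eq. (3.1) then gives

$$U=\alpha_1p+\alpha_2q+F(u,v),\qquad V=\alpha_1u_t+\alpha_2v_t+G,\tag{3.5}$$

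where the second formula defines $G$. From now on, subscripts $u,v$ on matrices denote covariant derivatives with respect to $\alpha$.

In the radial gauge centred at a point, the Taylor coefficients of $F$ and $R$ are symmetrized covariant derivatives, and $\alpha$ is an integral of $R$. This has two consequences.

(i) The values of $F$, $R$ and their covariant derivatives at one point determine $U$ up to gauge. By (2.4), $U$ determines $V$.

(ii) A Lie algebra $\mathfrak g\subset sl(N)$ containing these values contains all values of $U$ in that gauge. It is therefore irreducible, hence semisimple. In particular it has no centre and no ideal of codimension one.

If $\operatorname{tr}\mu=0$, then $f=f(u,v,w)$. Choose $h$ with $h_w=f$ and put $e=2wf-h$, so that $qu_t-pv_t=De+h_up+h_vq$. If $\operatorname{tr}\mu\ne0$, the terms containing $R$ below are absent. Define $H$ by

$$G=f(pF_u-qF_v)+eR+H.$$

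The condition $[\mathcal D,\mathcal T]=0$ shows that $\hat DH$ is of first order, so $H=H(u,v)$. The condition then reads

$$\begin{aligned}f(p^2F_{uu}-q^2F_{vv})&+p\big(f[F,F_u]+H_u+eR_u-h_uR\big)\\&+q\big(-f[F,F_v]+H_v+eR_v-h_vR\big)\\&+[F,H]+(e+wf)[F,R]=0.\end{aligned}\tag{3.6}$$

We note that the equations

$$R=F_{uu}=F_{vv}=[F,F_u]=[F,F_v]=0\tag{3.7}$$

cannot all hold. In the gauge $\alpha=0$ they would give $U=F_0+uF_1+vF_2+uvF_3$ with commuting coefficients.

**4.** Let us show that $\operatorname{tr}\mu\neq0$ is impossible. In this case we take $\alpha=0$. Each entry of (3.6) is then a relation $fd+n=0$, where $d$ is a combination of $p^2,q^2,p,q$ and $n$ is affine in $p,q$. Some $d$ is nonzero, since (3.7) fails.

All such pairs $(d,n)$ are proportional. Indeed, they are polynomial multiples of the pair $(d_*,n_*)$ that represents $f$ in lowest terms. Since $f$ depends on $p$ or $q$, a nonconstant multiplier requires $n_*$ to be constant and $d_*=d_0+d_1p+d_2q$ to have degree one. Nondegeneracy gives $d_0\ne0$. The absence of the monomials $1$ and $pq$ from $d$ then makes the multiplier proportional to $d_1p-d_2q$.

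Hence there are a matrix $M(u,v)\ne0$ and scalar functions such that

$$\begin{gathered}F_{uu}=a_1M,\quad F_{vv}=a_2M,\quad H_u=n_1M,\quad H_v=n_2M,\\ [F,F_u]=c_1M,\quad[F,F_v]=c_2M,\quad[F,H]=c_3M,\end{gathered}\tag{4.1}$$

$$f=-\frac{n_1p+n_2q+c_3}{a_1p^2-a_2q^2+c_1p-c_2q}.$$

Nondegeneracy requires $(c_1,c_2,c_3)\ne0$. With $W=F_{uv}$, differentiation of (4.1) gives

$$a_1[F,M]=(c_1M)_u,\qquad a_2[F,M]=(c_2M)_v,\qquad2[F,W]=(c_1M)_v+(c_2M)_u.\tag{4.2}$$

Let $\langle\,,\rangle$ be the trace form. The identity $\langle[F,K],K\rangle=0$, applied to all combinations $K$ of $F_u,F_v,H$, shows that $M$ is orthogonal to these three matrices. Put $m=\langle M,M\rangle$ and $m'=\langle M,W\rangle$. The products of $M_u$, $M_v$ and $[F,M]$ with $(F_u,F_v,H)$ are, respectively,

$$-(a_1m,\,m',\,n_1m),\qquad-(m',\,a_2m,\,n_2m),\qquad-m\,(c_1,c_2,c_3).$$

Eqs. (4.2) therefore imply

$$\begin{gathered}c_1m'=a_1c_2m,\qquad c_2m'=a_2c_1m,\qquad2c_3m'=(c_1n_2+c_2n_1)m,\\(c_1n_1-a_1c_3)m=(c_2n_2-a_2c_3)m=0.\end{gathered}\tag{4.3}$$

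Suppose $m\ne0$. Either $c_1=c_2=0$, or $m'^2=a_1a_2m^2$. In both cases $c_1n_2=c_2n_1$, because (4.3) gives

$$(c_1n_2-c_2n_1)^2m^2=4c_3^2(m'^2-a_1a_2m^2).$$

Consequently

$$(n_1p+n_2q+c_3)(c_1p-c_2q)=c_3(a_1p^2-a_2q^2+c_1p-c_2q).$$

Thus $f\cdot(c_1p-c_2q)=-c_3$, and $f$ is degenerate. We conclude that $m=0$, and (4.3) then gives $m'=0$.

By (4.1) and (4.2), $\hat DW$ is a combination of $M,M_u,M_v$. Hence $\langle\hat DW,M\rangle=0$, and so $\langle W,\hat DM\rangle=0$. The coefficients of $p$ and $q$ show that $W$ is orthogonal to $M_u$ and $M_v$. It is therefore orthogonal to $\hat DW$, and $\langle W,W\rangle$ is constant. Since $uv$ is a conserved density of (2.1), we may add to $F$ a constant multiple of $uvI$ so as to make $\langle W,W\rangle=0$. This leaves $M$ unchanged, and (3.2) does not require tracelessness.

Now $B_1=\hat DF_u$ and $B_2=\hat DF_v$ are combinations of $M$ and $W$. The arrays $g^{k,l}_{ij}=\langle\hat D^kB_i,\hat D^lB_j\rangle$ thus vanish for $k+l\le1$. Assume that they vanish for $k+l<n$, where $n\ge2$. Then $g^{k,l}=(-1)^lg$ for $k+l=n$, with $g=g^{n,0}$, and (3.2) gives

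$$0=D_tg^{n-2,0}=-(\mu^Tg+g\mu).$$

As $\operatorname{tr}\mu\,\det\mu\ne0$, we get $g=0$. By induction all $g^{k,l}$ vanish.

Since $pB_1-qB_2$ is a nonzero multiple of $M$, the matrices $\hat D^kM$ span a nonzero isotropic subbundle of the Lie algebra $\mathfrak g$ generated by the values of the traceless $F$. This subbundle is constant. Indeed, if it depends on jets of order at most $k\ge0$, the coefficients of the jets of order $k+1$ in $\hat D$ show that it is stable under $\partial_{ik}$. It is therefore an ideal of $\mathfrak g$, and it is solvable by Cartan's criterion. This contradicts (ii).

**5.** We are left with $f=f(u,v,w)$. At fixed $w$, Eq. (3.6) splits according to powers of $p$:

$$F_{uu}=F_{vv}=0,\tag{5.1a}$$

$$eR_u-h_uR+f[F,F_u]+H_u=0,\qquad eR_v-h_vR-f[F,F_v]+H_v=0,\tag{5.1b}$$

$$(e+wf)[F,R]+[F,H]=0.\tag{5.1c}$$

Every formula below has a mirror image, obtained by exchanging $u$ and $v$ and reversing the signs of $R$ and $H$. For a nonzero function $\ell(u,v)$, to be specified in each case, we put

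$$X=F/\ell,\qquad a=X_u,\qquad b=X_v,\qquad Z=\tfrac12(a_v+b_u),\qquad r=\operatorname{ad}R,$$

$$\gamma=2\ell_u/\ell,\qquad\beta=\ell_{uu}/\ell,\qquad\delta=\gamma_v.$$

Eq. (5.1a) and the definition of $R$ give

$$a_u=-\gamma a-\beta X,\qquad b_u-a_v=rX,\qquad(a_v)_u=-\gamma a_v+(r-\delta)a-\beta b-\beta_vX.\tag{5.2}$$

In the rest of this section we assume $[F,R]=0$.

If $f_w=0$, write $f=\ell^{-2}$ and $h=e=wf$. The terms of (5.1b) linear in $w$ say that $\ell^2R$ is parallel, so $R=0$ by (2.4). We put $\epsilon=0$ and $Y=-H$.

If $f_w\ne0$, we differentiate (5.1b) in $w$ and obtain

$$e_wR_u-f_uR+f_w[F,F_u]=0\tag{5.3}$$

and its mirror image. Here $R\ne0$, since (3.7) fails. By (2.4), $R_u$ and $R_v$ are not both proportional to $R$. Hence $e_w/f_w=f/f_w+2w$ equals a function $-2k(u,v)$, which is nonzero by nondegeneracy. Thus $f=f_0(u,v)(w+k)^{-1/2}$, and (5.3) becomes

$$[F,F_u]=2kR_u+\big(k_u-2(w+k)(\log f_0)_u\big)R.$$

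This equation and its mirror image make $f_0$ constant. We put $2\epsilon=f_0^{-2}$, $\ell^4=2\epsilon k$ and $Y=\ell^2R/\epsilon$.

In both cases $f$ has the form (2.3a), with $\ell$ still arbitrary. Writing $s=\operatorname{ad}X$, we have

$$Y_u=sa,\qquad Y_v=-sb,\qquad sY=0,\qquad R=\epsilon\ell^{-2}Y,\qquad Z=a_v=b_u.\tag{5.4}$$

The compatibility of the first two equations is $sZ=0$. Three successive $u$-derivatives of $sY=0$ give

$$[Y,a]=s^2a,\qquad[a,sa]=0,\qquad\beta s^2a=0.\tag{5.5}$$

The $u$-derivative of $sZ=0$, together with (5.2), gives

$$[a,Z]=\delta sa+\beta sb-\epsilon\ell^{-2}s^3a.\tag{5.6}$$

By (ii), the algebra $\mathfrak g$ generated by $X,a,b,Z,Y$ is semisimple. By (5.5), (5.6) and their mirror images, the subalgebra generated by $X,a,b$ is an ideal. Being equal to its derived algebra, it is stable under covariant differentiation, so it contains $Z$. Its codimension is then at most one. Hence *$X,a,b$ generate $\mathfrak g$*.

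Suppose $\beta\neq0$, so that $s^2a=0$. Applying $s$ and $s^2$ to (5.6) gives $[sa,Z]=\beta s^2b$ and $s^3b=0$. The $v$-derivative of $s^2a=0$ is

$$2[sa,b]+[a,sb]=0.\tag{5.7}$$

Applying $s$ to (5.7), and $\operatorname{ad}Z$ to $[a,sa]=0$, we find

$$3[sa,sb]+[a,s^2b]=0,\qquad[a,s^2b]=[sa,sb].$$

So $[a,s^2b]=0$. Also $[b,s^2b]=s[b,sb]=0$. Thus $s^2b$ is central and vanishes. The mirror image of (5.7) now holds as well, and $[sa,b]=[a,sb]=0$. Then $sa$ and $sb$ are central and vanish. Finally $X$ is central, so $X=0$ and $\mathfrak g=0$, which is absurd. Therefore $\ell_{uu}=0$, and likewise $\ell_{vv}=0$.

We can now determine $\mathfrak g$. We have $\delta=2\Delta/\ell^2$. Put $\chi(\lambda)=(\epsilon\lambda^2-2\Delta)/\ell^2$ and $c=[a,b]$. Eq. (5.6) and the $v$-derivatives of the first two equations (5.5) give

$$[Z,a]=s\chi(s)a,\qquad[Y,Z]=-2sc,\qquad[c,a]=-s^2\chi(s)a.\tag{5.8}$$

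The space $\mathbb C[s]a$ is abelian. To see this, represent $[s^ia,s^ja]$ by the monomial $\xi^i\zeta^j$. The derivations $s$ and $\operatorname{ad}Y$ multiply by $\xi+\zeta$ and $\xi^2+\zeta^2$. Starting from $\xi-\zeta$, which represents zero, they produce every skew polynomial. The same argument applies to $\mathbb C[s]b$.

Let $\mathfrak h$ consist of the elements of $\mathfrak g$ that commute with $X$ and map $a$ into $\mathbb C[s]a$ and $b$ into $\mathbb C[s]b$. A commutator of two such elements is central, so $\mathfrak h$ is abelian. It contains $X,Y,Z$, and hence also $c$, by (5.8). Put $c_n=[s^na,b]$. We claim that

$$[s^ia,s^jb]=(-1)^jc_{i+j}\in\mathfrak h.$$

Assume this for $i+j=n-1$. Applying $s$ gives the equality for $i+j=n$. Applying $\operatorname{ad}Y+s^2$ to $c_{n-1}$ gives $2sc_n=0$. The Jacobi identity gives $[c_n,a]=[c,s^na]$ and $[c_n,b]=[c,(-s)^nb]$, which completes the induction.

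Consider the Lie algebra that is free over $\mathbb C[\lambda]$ with basis $\mathsf a,\mathsf b,\mathsf c$ and has the brackets

$$[\mathsf a,\mathsf b]=\mathsf c,\qquad[\mathsf c,\mathsf a]=-\lambda^2\chi(\lambda)\mathsf a,\qquad[\mathsf c,\mathsf b]=\lambda^2\chi(\lambda)\mathsf b.\tag{5.9}$$

We have shown that $\lambda^n\mathsf a\mapsto s^na$, $\lambda^n\mathsf b\mapsto(-s)^nb$, $\lambda^n\mathsf c\mapsto c_n$ is a homomorphism into $\mathfrak g$. Its image is an ideal of codimension at most one, so it is onto. If $\epsilon=\Delta=0$, the algebra (5.9) is nilpotent, which is impossible. This establishes all the conditions in (1.2).

Conversely, let $\ell$ satisfy (2.2) and let $(\epsilon,\Delta)\ne(0,0)$. With matrix units $E_{ij}$ and $J=\frac12\operatorname{diag}(1,-1)$, take

$$\begin{gathered}\alpha_1=\frac{-\ell_uJ+\eta E_{12}}{\ell},\qquad\alpha_2=\frac{\ell_vJ+\eta E_{21}}{\ell},\qquad\eta^2=\tfrac12\epsilon\lambda^2-\Delta,\\F=\lambda\ell J,\qquad G=f\,(pF_u-qF_v-\lambda^2\ell^2J).\end{gathered}\tag{5.10}$$

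One finds $a=-\lambda\eta E_{12}/\ell$, $b=\lambda\eta E_{21}/\ell$ and $R=2(\Delta+\eta^2)J/\ell^2$. Eqs. (5.1a) and (5.4) hold with $Y=\lambda^2J$. They imply (5.1b,c), with $H=-Y$ if $\epsilon=0$, and with $H=0$, $h=1/(\epsilon f)$ otherwise. Thus (3.5) and (5.10) define a Lax pair.

By (3.1) and descending induction, an invariant subbundle is stable under every $\nabla_{ik}$. It is then stable under $F$, $R$ and their covariant derivatives. The pair is therefore irreducible for $\lambda\eta\ne0$. The gauge invariant $\operatorname{tr}F^2=\lambda^2\ell^2/2$ shows that $\lambda$ cannot be removed.

To obtain (B) we use the following observation.

(iii) Let a Lie algebra $\mathcal K$ over $\mathbb C[\lambda]$ map onto a finite-dimensional semisimple algebra $\mathfrak g$. The kernel is a submodule, because $[\lambda y,z]=[y,\lambda z]$ and $\mathfrak g$ has no centre. By Schur's lemma, $\lambda$ acts as a scalar on each simple ideal. Thus $\mathfrak g$ is a quotient of a finite sum of fibres $\mathcal K/(\lambda-\lambda_k)\mathcal K$ at distinct points.

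A fibre of (5.9) is $sl(2)$ if $\lambda\chi(\lambda)\ne0$, and is nilpotent otherwise. So $\mathfrak g$ is a sum of copies of $sl(2)$. In the $k$-th copy, $a$ and $b$ may be identified with those of (5.10) at $\lambda_k$. The same holds for $X,Y,Z$, which are determined by their action on $a,b$. An irreducible representation of the sum is a tensor product, and (i) proves (B) in this case.

**6.** It remains to consider $[F,R]\ne0$. The $w$-derivative of (5.1c) gives $2f+3wf_w=0$. Hence $f=(\ell/w)^{2/3}$ for some function $\ell(u,v)$, and we take $h=3wf$, $e=-wf$. The functions $wf,f,1$ are linearly independent in $w$, so (5.1b) splits. The matrix $H$ is parallel and commutes with $F$, so it vanishes by (2.4). The other equations are

$$T_u=T_v=0,\qquad[X,a]=[X,b]=0,\qquad\text{where }T=\ell^2R.\tag{6.1}$$

Put $\tau=\operatorname{ad}T=\ell^2r$. Eq. (5.2) becomes

$$a_v=Z-\tfrac12rX,\qquad b_u=Z+\tfrac12rX,\qquad Z_u=-\gamma Z+(\tfrac32r-\delta)a-\beta b-\beta_vX.\tag{6.2}$$

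We substitute (6.2) and its mirror image into $(Z_v)_u-(Z_u)_v=rZ$. The terms without $r$ cancel because $2\beta_v=\delta_u+\gamma\delta$, and we obtain

$$\tau(4Z+\delta X)=0.\tag{6.3}$$

The derivatives of (6.3) express $\tau^2a$ and $\tau^2b$ through $\tau X,\tau a,\tau b$. Hence the span $\mathcal V$ of

$$X,\quad a,\quad b,\quad Z,\quad\tau X,\quad\tau a,\quad\tau b,\quad\tau^2X\tag{6.4}$$

is stable under covariant differentiation, with coefficients depending only on $\ell$. It is then also stable under $\tau$. By (ii), $\mathcal V$ and $T$ generate a semisimple algebra $\mathfrak g$. Since $\mathcal V$ generates an ideal of codimension at most one, *$\mathcal V$ generates $\mathfrak g$*.

Let $\Theta=[X,\tau X]$. We differentiate $[X,a]=0$ in $v$ and $[X,b]=0$ in $u$, and also apply $\tau$ to both. This gives

$$[X,Z]=0,\qquad2\ell^2[a,b]=-\Theta,\qquad\Theta_u=2[a,\tau X]=2[X,\tau a],\tag{6.5}$$

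and the mirror formula for $\Theta_v$. Three successive $u$-derivatives of $[X,Z]=0$ now yield

$$[a,\,2\ell^2Z+3\tau X]=0,\qquad3[a,\tau a]=\beta\Theta,\qquad4\beta\Theta_u=-(\beta_u+2\gamma\beta)\Theta.\tag{6.6}$$

Suppose $\beta\ne0$. Then $\Theta_u$ is a multiple of $\Theta$, so the centralizer of $\Theta$ is stable under $u$-differentiation. We show that it contains all the matrices (6.4).

It contains $X$, because $X$ commutes with $[a,b]$. Next,

$$[b,\Theta]=[X,[b,\tau X]]=\tfrac12[X,\Theta_v]=-\tfrac12[b,\Theta],$$

so it contains $b$, and in the same way $a$. Applying $\tau$ to $[X,Z]=0$ and using (6.3) gives $[Z,\tau X]=-\frac14\delta\Theta$. Hence $[Z,\Theta]=[X,[Z,\tau X]]=0$. By $u$-differentiation of $b$ the centralizer contains $\tau X$, and then $\tau a$.

Since $[a,\tau X]$ is a multiple of $\Theta$, its $v$-derivative shows that $[a,\tau b]$ is a combination of $\Theta$ and $\Theta_v$. Both commute with $b$, the second by differentiation of $[b,\Theta]=0$. Moreover $[b,\tau b]$ is a multiple of $\Theta$, by the mirror image of (6.6). Thus

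$$[[a,b],\tau b]=[a,[b,\tau b]]-[b,[a,\tau b]]=0.$$

So the centralizer contains $\tau b$, and by $u$-differentiation also $\tau^2X$.

Therefore $\Theta$ is central and vanishes. By (6.5) and $[X,\tau^2X]=\tau\Theta$, the matrix $X$ is then central too. Thus $F=0$, contrary to $[F,R]\ne0$. We conclude that $\ell_{uu}=0$, and likewise $\ell_{vv}=0$, which is (1.3).

Conversely, let $\ell\ne0$ satisfy (2.2). Put

$$J=\tfrac13\operatorname{diag}(1,-2,1),\qquad P_1=E_{21}-\tfrac12\Delta E_{23},\qquad P_2=E_{32}-\tfrac12\Delta E_{12},$$

and $T=[P_1,P_2]-2\Delta J$. Then $[J,P_1]=-P_1$ and $[J,P_2]=P_2$, and $T$ commutes with $J,P_1,P_2$. Take

$$\begin{gathered}\alpha_1=\frac{\ell_uJ+P_1}{\ell},\qquad\alpha_2=\frac{-\ell_vJ+P_2}{\ell},\\F=\lambda\ell E_{13},\qquad G=f\,(pF_u-qF_v-w\ell^{-2}T).\end{gathered}\tag{6.7}$$

One finds $R=T/\ell^2$, $a=\lambda E_{23}/\ell$, $b=-\lambda E_{12}/\ell$ and $(\ell^2a)_u=(\ell^2b)_v=0$. Hence (5.1a) and (6.1) hold, and (3.5) and (6.7) define a Lax pair for (2.3b).

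The subspaces invariant under $E_{12}$ and $E_{23}$ are those of the standard flag, while $T_{31}=-1$. The pair is therefore irreducible for $\lambda\ne0$. The gauge invariant $\operatorname{tr}FR=-\lambda/\ell$ shows that $\lambda$ cannot be removed. This completes the proof of (A).

For (B), let the connection (6.7) act in any finite-dimensional $sl(3)$-module. A parallel subbundle that contains a constant eigenvector $\xi$ of $J$ also contains $P_1\xi$ and $P_2\xi$. The matrices $P_1,P_2,[P_1,P_2]$ span a complement to the upper triangular subalgebra. By the Poincaré–Birkhoff–Witt theorem, a parallel subbundle containing a constant highest weight vector therefore contains the whole module that it generates.

In particular, the eight matrices (6.4) of the pair (6.7) at $\lambda=1$ form a basis of $sl(3)$. Let $\pi$ be the linear map sending them to the matrices (6.4) of an arbitrary irreducible pair. It is parallel, so it intertwines the two operators $\tau$. The kernel of $\xi\wedge\zeta\mapsto[\pi\xi,\pi\zeta]$ is also parallel. By (6.1) it contains the highest weight vectors $E_{13}\wedge E_{23}$ and $E_{13}\wedge E_{12}$. Hence it contains the two ten-dimensional summands of $\Lambda^2sl(3)$.

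By the theorem of Garland and Lepowsky [9], the second homology of $\mathcal K=sl(3)\otimes\lambda\mathbb C[\lambda]$ is the sum of these two modules, in degree two. In other words, $\mathcal K$ is generated by its degree one part with exactly these relations. Thus $\pi$ extends to a homomorphism of $\mathcal K$ onto $\mathfrak g$. By (iii), $\mathfrak g$ is a sum of copies of $sl(3)$, obtained by evaluation at distinct $\lambda_k\neq0$. In each copy $X,a,b,Z,T$ have the values given by (6.7) at $\lambda_k$. Statement (B) now follows from (i).

**7.** The family of [2] thus carries two kinds of Kac–Moody prolongation structure, and its arbitrary function is reduced to at most five constants. By (B), the equations (1.3) have no irreducible $2\times2$ Lax pair. They cannot be reached from the $sl(2)$ algebra used in [2].

Up to scaling, the rotation invariant equations in the list are

$$\vec S_t=\left(\frac{\vec S\times\vec S_x}{\sqrt{1+\epsilon\vec S_x^{\,2}}}\right)_x,\qquad\qquad\vec S_t=\left(\frac{\vec S\times\vec S_x}{|\vec S_x|^{4/3}}\right)_x.\tag{7.1a,b}$$

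If $\vec S$ is the unit tangent of a curve with curvature $\kappa$, they describe motion along the binormal with speed $\kappa(1+\epsilon\kappa^2)^{-1/2}$ and $\kappa^{-1/3}$, respectively. By (A), no other nonconstant speed depending only on $\kappa$ gives a spin equation with an irreducible Lax pair.

Several of the equations have known relatives. The series (1.2) contains the Heisenberg model [3]. For $\ell=1$ and $\epsilon\neq0$, Eq. (2.1) is the potential form of the Wadati–Konno–Ichikawa equation [10], and rotation invariant integrable deformations of the Heisenberg model go back to Mikhailov and Shabat [11]. We do not claim the individual equations of this series as new. For $\ell=1$, the spectral problem (6.7) is a short wave limit of that of Geng and Xue [12], which is linked to the Boussinesq hierarchy by a reciprocal transformation [13]. Related Boussinesq flows of curves in the three-sphere were studied by Calini and Ivey [14]. To our knowledge, the classification (A), the description (B) for the whole list, and the integrability of (7.1b) are new.

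The degenerate members require a different notion of integrability. For $f=1/|\vec S_x|$, the vector $\vec n=\vec S_x/|\vec S_x|$ satisfies $\vec n_x\times\vec n_t=0$. Every matrix connection on the sphere then pulls back under $\vec n$ to a Lax pair. These members, and Lax pairs with explicit dependence on $x$ and $t$, are not classified here.
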